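# Higgs penguins, $B_s$ mixing and CP violation in $B\to\phi K_S$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops of Higgs bosons and heavy quarks have been proposed as a source of CP violation in $B\to\phi K_S$. One-loop $B_s$ mixing places no general limit on the QCD penguin they generate, because the boxes vanish for some Higgs spectra. We show that, if the loops carry one weak phase, the square of the penguin is bounded by the mixing amplitude times the sum of the inverse squared quark masses. The inequality holds for any number of colourless scalars with any masses, and its constant is optimal for every quark spectrum. In factorization it limits the chirality-conserving shift of $\sin2\beta_{\rm eff}$ to about $0.03\,(1\ {\rm TeV}/M)$ for one $b'$ quark of mass $M$, whatever the Higgs sector.

---

Penguin decays test whether the CKM phase is the only source of CP violation. Here we ask how far the QCD penguin of an extended Higgs sector can move the effective $\sin2\beta$ of $B\to\phi K_S$.

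Wu and Zhou [1] studied this in a model with two Higgs doublets and a fourth generation (S2HDM4). Its neutral Higgs–$b'$ loop changes the QCD penguin, with a weak phase $\theta_1$, and the chirality-flipping dipole, with a phase $\theta_2$. At a benchmark with $m_{b'}=m_H=200$ GeV they obtained $\sin2\beta_{\rm eff}$ as low as $-0.4$, with only a weak constraint from $B_s$ mixing. The maximal effect was not determined.

Since then the mixing amplitude has been measured and the minimal chiral fourth generation has been excluded [2]. The same loop occurs with vector-like quarks. For a complex scalar it is strongly limited by the one-loop box [3,4]. For a real scalar the box and the crossed box cancel [3,5], and the box of a split pair disappears as one member becomes heavy. Residual terms were estimated in Ref. [5]. These limits depend on the Higgs spectrum, and we know of none that covers all spectra. Our main result, Eq. (17), is such a limit, and it cannot be improved.

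We take the Yukawa interaction

$$-\mathcal L=\sum_{i,\alpha}S_i\left(y^s_{i\alpha}\,\bar s_L+y^b_{i\alpha}\,\bar b_L\right)F_{\alpha R}+{\rm H.c.}\tag{1}$$

The $F_\alpha$ are $n$ Dirac colour triplets with masses $M_\alpha$. The $S_i$ are any number of real colourless scalars with masses $m_i\ge0$, a charged Higgs boson counting as two real fields. The $b\to s$ amplitudes depend on $X^\alpha_{ij}=y^s_{i\alpha}y^{b*}_{j\alpha}$. We assume one weak phase, in the sense that

$$X^\alpha_{ij}=e^{i\theta}\,\xi^\alpha_i\,\xi^{\alpha*}_j\tag{2}$$

for some complex vectors $\xi^\alpha$.

This holds whenever the new fields couple to a single combination of $s$ and $b$. It is automatic for the $b'$ loop of the S2HDM4, with $\theta=\theta_1$ and any Higgs potential, because only one doublet changes flavour in the Higgs basis. We work at leading order in the Yukawa couplings and neglect electroweak corrections. Right-handed couplings give the mirror image of every formula.

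The one-loop gluon vertex is standard [3,6]. With incoming gluon momentum $q$,

$$\Gamma^{\mu a}=\frac{T^a}{16\pi^2}\Big[p\,(q^2\gamma^\mu-q^\mu\not{q})P_L+2\tilde p\,m_b\,i\sigma^{\mu\nu}q_\nu P_R\Big].\tag{3}$$

The QCD penguin is $p=\sum_{i,\alpha} X^\alpha_{ii}P_{i\alpha}$ and the accompanying dipole is $\tilde p=\sum_{i,\alpha} X^\alpha_{ii}\tilde P_{i\alpha}$, where

$$P=\frac16\int_0^1\! dz\,\frac{z^2(3-z)}{\Delta},\qquad \tilde P=\frac14\int_0^1\! dz\,\frac{z^2(1-z)}{\Delta},\qquad \Delta=zM^2+(1-z)m^2 .\tag{4}$$

We have $\frac3{14}P-\tilde P=\frac1{14}\int_0^1 dz\,z(3z-2)\,(z/\Delta)$. The factor $z(3z-2)$ integrates to zero and changes sign once, from negative to positive, while $z/\Delta$ is non-decreasing. The integral is therefore non-negative, and Eq. (2) gives

$$|\tilde p|\le\tfrac3{14}|p|,\tag{5}$$

with equality for massless scalars. It is thus enough to bound $p$.

We now turn to $B_s$ mixing, $\mathcal H=C\,(\bar s_L\gamma^\mu b_L)^2$, and compute $C$ at zero external momenta. Each quark line has two Yukawa vertices. Through two loops, contracting the scalars within each line gives only the double penguin, which has higher dimension. So two scalars must be exchanged. We write

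$$X_{(ij)}=\tfrac12(X_{ij}+X_{ji}),\quad X_{[ij]}=\tfrac12(X_{ij}-X_{ji}),\quad R_\alpha(t)=\frac1{t+M_\alpha^2},\quad D_i(t)=\frac1{t+m_i^2}.$$

If only the scalars are exchanged, their momenta are $k$ and $-k$. By chirality each line is proportional to $\not{k}$, so the two orders of absorption have opposite signs and only $X_{[ij]}$ survives. This remains true when gluons are added within a line. At one loop,

$$C^{(1)}=-\frac1{64\pi^2}\sum_{ij}\int_0^\infty\! dt\;t^2D_iD_j\Big(\sum_\alpha X^\alpha_{[ij]}R_\alpha\Big)^2 .\tag{6}$$

The penguin depends on the diagonal of $X$, so Eq. (6) cannot bound it.

The symmetric part enters when a gluon is exchanged as well. Let a line absorb $S_j(k_1)$ and then $S_i(k_2)$, together with a gluon of momentum $q=-k_1-k_2$. The gluon attaches to the heavy quark or to either light quark. With $\rho_r=1/(k_r^2-M_\alpha^2)$, the three diagrams sum to $g_sT^aX^\alpha_{ij}V^\mu_{12}P_L$ up to a phase, where

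$$V^\mu_{12}=\rho_1\rho_2\left(M_\alpha^2\gamma^\mu-\not{k}_2\gamma^\mu\not{k}_1\right)-\frac{\rho_2\not{k}_2\not{q}\,\gamma^\mu+\rho_1\gamma^\mu\not{q}\not{k}_1}{q^2}.\tag{7}$$

When the other ordering is added, $X_{(ij)}$ and $X_{[ij]}$ multiply respectively

$$V_{12}^\mu+V_{21}^\mu=2\rho_1\rho_2\,w^{\mu\nu}\gamma_\nu,\qquad V_{12}^\mu-V_{21}^\mu=-2\Big[\rho_1\rho_2+\frac{\rho_1+\rho_2}{q^2}\Big]\gamma^{[\mu\nu\lambda]}k_{1\nu}k_{2\lambda}.\tag{8}$$

Here $\gamma^{[\mu\nu\lambda]}$ is the antisymmetrized product. With $\sigma=k_1\!\cdot k_2$ and $G=k_1^2k_2^2-\sigma^2$,

$$w^{\mu\nu}=2\Big(\sigma+\frac G{q^2}\Big)g^{\mu\nu}-k_1^\mu k_2^\nu-k_2^\mu k_1^\nu+\frac{k_1^2-k_2^2}{q^2}\left(k_1^\mu k_2^\nu-k_2^\mu k_1^\nu\right).\tag{9}$$

Both structures in Eq. (8) are transverse to $q_\mu$. They do not interfere after integration, since no tensor with three antisymmetric indices can be built from the metric. Squaring Eq. (9) gives

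$$w^{\mu\nu}w_{\mu\nu}=12\sigma^2+4G+\frac{16\,\sigma G}{q^2}+\frac{8G^2}{q^4},\tag{10}$$

which has the same form in Euclidean space.

Let $t=k_1^2<u=k_2^2$ be Euclidean, and average over the angle between $k_1$ and $k_2$. Newton's shell theorem in four, six and eight dimensions gives

$$\Big\langle\frac1{q^2}\Big\rangle=\frac1u,\qquad\Big\langle\frac G{q^4}\Big\rangle=\frac{3t}{4u},\qquad\Big\langle\frac{G^2}{q^6}\Big\rangle=\frac{5t^2}{8u}.$$

Using $2\sigma=q^2-t-u$, we also find

$$\Big\langle\frac{\sigma^2}{q^2}\Big\rangle=\frac{t(t+u)}{4u},\qquad\Big\langle\frac G{q^2}\Big\rangle=\frac{t(3u-t)}{4u},\qquad\Big\langle\frac{\sigma G}{q^4}\Big\rangle=-\frac{t^2}{2u}.$$

Hence, with $t_<=\min(t,u)$ and $t_>=\max(t,u)$,

$$\kappa(t,u)\equiv\Big\langle\frac{w^{\mu\nu}w_{\mu\nu}}{q^2}\Big\rangle=6t_<-\frac{t_<^2}{t_>}.\tag{11}$$

The remaining factors are $\frac12$ for the two identical lines, $\frac12$ for the scalar pair, $4$ from Eq. (8), $\frac14$ from averaging $\gamma_\nu\otimes\gamma_\lambda$, and $\frac13$ from the Fierz rearrangement of $T^a\otimes T^a$. Multiplying by $g_s^2/(16\pi^2)^2$, we obtain the symmetric part of the two-loop amplitude,

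$$C^{(2)}_S=\frac{\alpha_s}{768\pi^3}\sum_{ij}\int_0^\infty\! dt\,du\;tu\,\kappa(t,u)\,D_i(t)D_j(u)\Big(\sum_\alpha X^\alpha_{(ij)}R_\alpha(t)R_\alpha(u)\Big)^2 .\tag{12}$$

This integral converges in both the ultraviolet and the infrared.

The known QCD corrections to charged Higgs boxes [7] provide a check. For one complex scalar, we add the antisymmetric term of Eq. (8) and match in the $\overline{\rm MS}$ (NDR) scheme at the scale $M$. In units of the one-loop box, the coefficient of $(\alpha_s/4\pi)\,T^a\otimes T^a$ is then $4\pi^2/3-6$ for $m=0$ and $-2$ for $m=M$. Equation (12) supplies $2\pi^2/3-1$ and $39/4$ of these totals. Both totals agree with Eqs. (33) and (68) of Urban et al. [7].

We next show that the terms in $C$ cannot cancel. Define

$$(f,g)=\int_0^\infty\! dt\,du\;tu\,\kappa(t,u)\,f(t)g^*(u),\qquad\|f\|^2=(f,f).$$

With $\ell=\ln(t/u)$, we have $\kappa/\sqrt{tu}=6e^{-|\ell|/2}-e^{-3|\ell|/2}$. Its Fourier transform is

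$$\frac{6}{\omega^2+1/4}-\frac3{\omega^2+9/4}>0,$$

so $(f,g)$ is a scalar product.

By Eq. (2), $X_{(ij)}=e^{i\theta}\,{\rm Re}\,\xi_i\xi_j^*$ and $X_{[ij]}=ie^{i\theta}\,{\rm Im}\,\xi_i\xi_j^*$. Inserting ${\rm Re}\,a\,{\rm Re}\,b={\rm Re}(ab^*)-{\rm Im}\,a\,{\rm Im}\,b$ in Eq. (12) gives

$$e^{-2i\theta}C=A+\frac{\alpha_s}{768\pi^3}\sum_{\alpha\beta}\|f_{\alpha\beta}\|^2,\qquad f_{\alpha\beta}=R_\alpha R_\beta\sum_i\xi^\alpha_i\xi^{\beta*}_iD_i .\tag{13}$$

Here $A$ collects all terms quadratic in the variables ${\rm Im}\,\xi_i^\alpha\xi_j^{\alpha*}$, which are summed over quarks of equal mass. Its lowest order is Eq. (6). That is a positive definite form in these variables, because the $R_\alpha$ of different masses are linearly independent. For given masses, the two-loop terms therefore change $A$ only by a relative $O(\alpha_s)$, uniformly in the couplings. Thus $A\ge0$ in perturbation theory, and every term of Eq. (13) is non-negative. We keep only the terms with $\alpha=\beta$.

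It remains to compare $\|f_{\alpha\alpha}\|$ with $p_\alpha=\sum_i|\xi^\alpha_i|^2P_{i\alpha}$. Set $M_\alpha=1$ and let

$$f_m(t)=\frac1{(1+t)^2(t+m^2)},\qquad\text{so that}\qquad f_{\alpha\alpha}=\sum_i|\xi_i^\alpha|^2f_{m_i}.$$

With $t=z/(1-z)$, the norm of $f_0$ is

$$J\equiv\|f_0\|^2=6-2\int_0^1\! dz\,\frac{z^2(z-1-\ln z)}{(1-z)^2}=6-\sum_{k\ge2}\frac4{k^2(k^2-1)}=\frac{2\pi^2}3-1 .\tag{14}$$

The same substitution, together with Eq. (4), gives

$$\frac{(f_m,f_0)}J=\int_0^1\! dz\,\mu(z)\frac z\Delta,\qquad\frac{36}7P=\int_0^1\! dz\,\nu(z)\frac z\Delta,$$

where

$$\mu(z)=\frac1J\int_0^\infty\frac{\kappa(t,u)\,du}{(1+u)^2},\qquad\nu(z)=\frac67\,z(3-z)$$

are probability densities on $[0,1]$.

We claim that $\int_0^z\mu\le\int_0^z\nu$ for all $z$. Since $5t_<\le\kappa\le6t_<$ and $\int_0^\infty t_<\,du/(1+u)^2=-\ln(1-z)$, we have

$$-5\ln(1-z)\le J\mu(z)\le-6\ln(1-z).$$

For $z\le2/3$ the upper bound gives

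$$\int_0^z\mu\le\frac6J\big[z+(1-z)\ln(1-z)\big]\le1.08\,z^2\le\frac{z^2(9-2z)}7=\int_0^z\nu .$$

For $z\ge2/3$ the lower bound gives

$$\int_z^1\mu\ge\frac5J(1+\ln3)(1-z)\ge\frac{12}7(1-z)\ge\int_z^1\nu .$$

This proves the claim. Because $z/\Delta$ is non-decreasing, an integration by parts now yields

$$(f_m,f_0)\ge\frac{36}7\,J\,P\qquad\text{for every }m.\tag{15}$$

We sum Eq. (15) with the weights $|\xi_i^\alpha|^2$, apply the Cauchy–Schwarz inequality and restore $M_\alpha$:

$$\|f_{\alpha\alpha}\|^2\ge\frac{(f_{\alpha\alpha},f_0)^2}{\|f_0\|^2}\ge\Big(\frac{36}7\Big)^2J\,M_\alpha^2\,p_\alpha^2 .\tag{16}$$

Finally, $|p|^2=(\sum_\alpha p_\alpha)^2\le\sum_\alpha M_\alpha^2p_\alpha^2\,\sum_\beta M_\beta^{-2}$. Combining this with Eqs. (13) and (16), we arrive at

$$\boxed{\;|p|^2\le\frac{784\,\pi^3}{9\,(2\pi^2-3)\,\alpha_s}\;|C|\;\sum_{\alpha=1}^n\frac1{M_\alpha^2}\;}\tag{17}$$

up to higher orders in perturbation theory.

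No Higgs mass, mixing angle or multiplicity appears in Eq. (17). The quarks add $\alpha_sq^2\sum_\alpha M_\alpha^{-2}/30\pi$ to the gluon vacuum polarization, so the inequality relates three low-energy coefficients directly.

The constant is optimal for every set of quark masses. Give each quark its own real scalar, with $\xi^\alpha_i=\xi\,\delta_{i\alpha}$ and $m_i\to0$. Then $A=0$, the off-diagonal $f_{\alpha\beta}$ vanish, $f_{\alpha\alpha}\propto f_0$, and $M_\alpha^2p_\alpha$ is independent of $\alpha$. Every step above becomes an equality, as does Eq. (5). Vector-like quarks with gauge-singlet scalars realize this case.

Some condition on the phases is necessary. Suppose that several sectors share no fields and each obeys Eq. (2), with phases in an interval of width $\delta<\pi/2$. Their mixing amplitudes add, and projecting on the central phase gives Eq. (17) with $|C|$ replaced by $|C|/\cos\delta$. At $\delta=\pi/2$, two otherwise identical sectors give $C=0$ with $p\ne0$.

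For the numerical limit we use $|C|\le0.12\,|C_{\rm SM}|$ [8], with $|C_{\rm SM}|=8.2\times10^{-5}\ {\rm TeV}^{-2}$ at the weak scale [3]. This assumes no cancellation against other $\Delta B=2$ operators. At 1 TeV, where $\alpha_s=0.088$, the limit becomes $|C|\le1.05\times10^{-5}\ {\rm TeV}^{-2}$, and

$$|p|\le\frac{0.14}{\rm TeV}\Big(\sum_\alpha M_\alpha^{-2}\Big)^{1/2}.\tag{18}$$

For one quark this is saturated at the perturbative value $|\xi|^2\simeq0.7\,M/{\rm TeV}$. The radiative constraint is much weaker: for neutral scalars and $M=1$ TeV, the shift of the photon dipole is $|\delta C_7|\lesssim0.007$.

We can now estimate the CP asymmetry. With $\mathcal N=(2\sqrt2\,G_FV_{tb}V_{ts}^*)^{-1}$, so that $|\mathcal N|=0.74\ {\rm TeV}^2$, Eq. (3) gives

$$\delta C_4=\delta C_6=-3\,\delta C_3=-3\,\delta C_5=\frac{\alpha_s}{8\pi}\mathcal N p,\qquad\delta C_8=-\mathcal N\tilde p .\tag{19}$$

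The factorized $B\to\phi K$ amplitude is proportional to $a=a_3+a_4+a_5-\frac12(a_7+a_9+a_{10})$. The measured branching ratio of $7.3\times10^{-6}$ gives $|a|\simeq0.04$, for $f_\phi=0.23$ GeV and a form factor of $0.35$. We include the dipole as in QCD factorization [9], with the asymptotic $\phi$ distribution amplitude. Then

$$\delta a=\frac{\mathcal N}{9\pi}\Big[\alpha_s(M)\,p+6\eta\,\alpha_s(m_b)\,\tilde p\Big],\tag{20}$$

where $\alpha_s(m_b)=0.22$, and $\eta=0.57$ is the running factor of $C_8$ from 1 TeV.

To first order, the shift $\Delta S$ of $\sin2\beta_{\rm eff}$ obeys $|\Delta S|\le2\cos2\beta\,|\delta a/a|$ for any strong phase. With $\cos2\beta=0.70$, Eqs. (5), (18) and (20) give

$$|\Delta S|\lesssim0.03\,\Big[\sum_\alpha\Big(\frac{1\ {\rm TeV}}{M_\alpha}\Big)^2\Big]^{1/2}.\tag{21}$$

Unlike Eq. (17), this is a factorization estimate. It omits power corrections and the running of the four-quark operators.

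For one $b'$ at 1 TeV, the largest shift is comparable to the standard model correction of about $0.02$ [10]. Ten quarks of that mass, the most that asymptotic freedom allows, give at most about $0.1$. At the 200 GeV mass of Ref. [1], with the couplings evaluated at that scale, we find $|\Delta S|\lesssim0.2$ for every Higgs spectrum. Equation (18) also gives $|\delta C_4|\lesssim4\times10^{-4}$ for one quark at 1 TeV, far below the value $0.016$ proposed for the $B_s\to K^{*0}\bar K^{*0}$ anomaly [11].

Our bound does not cover electroweak penguins or the chirality-flipping dipole, which carries the phase $\theta_2$ and requires both left- and right-handed couplings. For neutral scalars that dipole has $\delta C_7=-\delta C_8/3$. Lizana, Matias and Stefanek [11] showed in a leptoquark model that this ratio nearly cancels in the $B\to X_s\gamma$ rate for masses around 2 TeV. A large deviation from that source therefore remains possible.

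In conclusion, the QCD penguin from Higgs bosons and heavy quarks with one weak phase forces a minimum amount of $B_s$ mixing, however the Higgs sector is arranged. Equation (17) gives that minimum at leading order for any number of scalars and quarks, and it is attained. For the QCD penguin of the S2HDM4, it replaces a benchmark estimate by the maximum over the whole parameter space. A shift much larger than Eq. (21) would require a chirality flip, electroweak penguins, or a cancellation in the mixing amplitude between different phases or operators.

**References**

[1] Y.-L. Wu and Y.-F. Zhou, *Higgs physics and CP violation*, ICHEP04 proceedings (arXiv, January 2005); Eur. Phys. J. C 36 (2004) 89.

[2] O. Eberhardt et al., Phys. Rev. Lett. 109 (2012) 241802.

[3] P. Arnan, L. Hofer, F. Mescia and A. Crivellin, arXiv:1608.07832.

[4] *Chromoelectric BSM effects in $B$–$\bar B$ mixing and rare $B$ decays*, arXiv:2612.39612.

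[5] Q. M. Us Salam, arXiv:2605.04010 and arXiv:2610.15911.

[6] M. Ciuchini, G. Degrassi, P. Gambino and G. F. Giudice, Nucl. Phys. B 527 (1998) 21.

[7] A. J. Buras, M. Jamin and P. H. Weisz, Nucl. Phys. B 347 (1990) 491; J. Urban, F. Krauss, U. Jentschura and G. Soff, hep-ph/9710245.

[8] J. Charles et al., Phys. Rev. D 102 (2020) 056023.

[9] M. Beneke and M. Neubert, Nucl. Phys. B 675 (2003) 333.

[10] M. Beneke, hep-ph/0505075; for a recent analysis see R. Fleischer, J. Groot and K. K. Vos, arXiv:2603.13139.

[11] J. M. Lizana, J. Matias and B. A. Stefanek, arXiv:2306.09178.
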